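# A Sharp Form of Mandell's Characterization Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandell proved that every simply connected, spacelike $E_\infty$-algebra of finite type over $\overline{\mathbb F}_p$ is the cochain algebra of a space. We determine how far simple connectivity can be relaxed. A connected spacelike algebra has a pro-$p$ fundamental group $\pi$, and we prove that all such algebras of finite type with fundamental group $\pi$ come from spaces if and only if $\pi$ is finite. For every infinite finitely presented $\pi$ we construct a counterexample with the cohomology of a closed manifold. When $\pi$ maps onto $\mathbb Z_p$, the counterexample is not the cochain algebra of a space even as an associative algebra.

## Introduction

The singular cochains of a space, with their $E_\infty$ multiplication, model its $p$-adic homotopy type. For simply connected spaces one also knows which algebras occur.

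Let $k=\overline{\mathbb F}_p$. An $E_\infty$-algebra $A$ over $k$ is *connected* if $H^i(A)=0$ for $i<0$ and $H^0(A)=k$, and *simply connected* if also $H^1(A)=0$. It has *finite type* if each $H^i(A)$ is finite-dimensional. It is *spacelike* if each $H^i(A)$ is spanned by fixed points of the Steenrod operation $P^0$. We call $A$ *realizable* if $A\simeq C^*(X;k)$ for some space $X$.

**Theorem** (Mandell's Characterization Theorem [Man01]). *A simply connected $E_\infty$-algebra of finite type over $k$ is realizable if and only if it is spacelike.*

Pro-objects allow one to drop simple connectivity. By work of Kriz, Mandell and Lurie [Kri93, Man01, Lur11], a connected spacelike algebra is the cochain algebra of a unique pro-$p$ space. In particular it has a fundamental group. This is a pro-$p$ group, and it is finitely presented if the algebra has finite type.

These results leave open whether the pro-$p$ space can be replaced by an actual space. Does the Characterization Theorem hold for connected algebras, if the realizing space is not required to be finite, nilpotent or $p$-complete?

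The obvious candidate, the space of augmentations $A\to k$, is known to fail. For $A=C^*(S^1\vee S^1;k)$ it is the classifying space of a free pro-$p$ group made discrete, which has uncountable mod $p$ homology [Bou92, IM18]. That algebra is nevertheless realizable. To answer the question negatively one has to rule out all spaces at once. We do this for every fundamental group for which it is possible.

**Theorem A** (Theorem 6.3). *Let $\pi$ be a finitely presented pro-$p$ group. Every connected spacelike $E_\infty$-algebra of finite type with fundamental group $\pi$ is realizable if and only if $\pi$ is finite.*

The case of finite $\pi$ follows from Mandell's theorem by descent. For infinite $\pi$ we prove more.

**Theorem B** (Theorem 6.2). *Let $\pi$ be an infinite finitely presented pro-$p$ group and let $d\ge 9$. There is a connected spacelike $E_\infty$-algebra $A$ with fundamental group $\pi$ such that:*

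1. *$H^*(A)$, with its products and Steenrod operations, is isomorphic to the cohomology of a closed oriented $d$-manifold;*
2. *for every space $X$, every $E_\infty$-map $A\to C^*(X;k)$ is zero on $H^d(A)$;*
3. *if $\pi$ maps onto $\mathbb Z_p$, then (2) holds for all maps of associative algebras.*

For $\pi=\mathbb Z_p$, the cohomology of $A$ has total dimension ten.

The proof compares two ways of bounding the size of a homotopy type. On the one hand, a homology class of a space is carried by finitely many simplices. A triple cup product evaluated on that class therefore has bounded tensor rank, however large the local coefficient systems are. On the other hand, there are closed manifolds with bounded Betti numbers whose twisted triple products are arbitrary. An ultralimit of such manifolds is a pro-$p$ space of finite type, and for a generic limit the triple products have unbounded rank.

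Among earlier results, Bachmann and Burklund [BB24] remove the finite type hypothesis from Mandell's theory by using coalgebras, and identify the essential image in the simply connected case. Hu and Wang [HW26] study when a $p$-complete space is the completion of a *finite* complex. The difference between discrete and completed tensor products, which underlies our obstruction, was used by Bousfield [Bou92] and by Ivanov and Mikhailov [IM18] to show that completions have too much discrete homology. The idea of combining a notion of rank with a Baire category argument appears in [IM18]. We use it in the opposite direction, to find continuous homology classes that no space carries. For ultraproducts elsewhere in homotopy theory, see [BSS20].

### Conventions

We fix a prime $p$. Homology and cohomology have coefficients in $\mathbb F_p$ unless others are shown. Maps of algebras are taken in the corresponding $\infty$-category, except where we explicitly choose dg models.

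We fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$ and write $\prod_{\mathcal U}$ for ultraproducts. "Almost all $\nu$" means all $\nu$ in some member of $\mathcal U$. A subset of a compact metrizable space is *generic* if it contains a countable intersection of dense open sets. By Baire's theorem, a generic subset of a nonempty space is nonempty.

### Organization

Section 1 recalls the results on pro-$p$ spaces that we use. Section 2 constructs the manifolds, and Section 3 takes their ultralimit. Sections 4 and 5 establish the $E_\infty$ and associative obstructions. Section 6 proves the main theorems. Appendix A contains two standard lemmas on twisting elements.

## 1. Background

### 1.1. Pro-$p$ spaces

A space is *$p$-finite* if it has finitely many components, and each component has finitely many nonzero homotopy groups, all of them finite $p$-groups. A *pro-$p$ space* is a pro-object $Z=\{Y_\alpha\}$ in the $\infty$-category of $p$-finite spaces; see [Lur11]. For $p$-finite $Y$ we have
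$$\operatorname{Map}(Z,Y)=\operatorname{colim}_\alpha\operatorname{Map}(Y_\alpha,Y).$$
In particular $H^n(Z):=\operatorname{colim}H^n(Y_\alpha)=[Z,K(\mathbb F_p,n)]$.

Every space $X$ has a completion $\widehat X$, characterized by $\operatorname{Map}(\widehat X,Y)=\operatorname{Map}(X,Y)$ for $p$-finite $Y$. By a map $X\to Z$ we mean a map $\widehat X\to Z$, that is, a point of $\lim_\alpha\operatorname{Map}(X,Y_\alpha)$.

We call $Z$ *connected* if $H^0(Z)=\mathbb F_p$. In that case the $Y_\alpha$ can be chosen pointed and connected. The pro-$p$ group $\pi_1Z=\lim\pi_1Y_\alpha$ is then characterized by
$$\operatorname{Hom}_{\mathrm{cont}}(\pi_1Z,Q)=[Z,BQ]_*$$
for finite $p$-groups $Q$. We have $H^1(\pi_1Z)=H^1(Z)$ and $H^2(\pi_1Z)\subseteq H^2(Z)$. So $\pi_1Z$ is finitely presented when $Z$ has cohomology of finite type.

### 1.2. Cochain algebras

Put $C^*(Z;k)=\operatorname{colim}C^*(Y_\alpha;k)$. Its cohomology is $H^*(Z)\otimes k$, and it is spacelike. We use the following results.

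**Theorem 1.1.**

1. [Man01] *If $X$ is connected, nilpotent, $p$-complete and of finite $p$-type, then the unit $X\to\operatorname{Map}(C^*(X;k),k)$ is an equivalence. This applies to connected $p$-finite spaces.*
2. [Man01] *A simply connected spacelike algebra of finite type is equivalent to $C^*(X;k)$ for a simply connected $p$-complete space $X$ of finite $p$-type.*
3. [Lur11] *The contravariant functor $Z\mapsto C^*(Z;k)$ on pro-$p$ spaces is fully faithful, and its essential image contains every connected spacelike algebra.*

The *fundamental group* of a connected spacelike algebra $C^*(Z;k)$ is $\pi_1Z$.

**Lemma 1.2.** *Let $Z$ be a connected pro-$p$ space and $X$ a space. Every $E_\infty$-map $C^*(Z;k)\to C^*(X;k)$ is induced by a map $X\to Z$.*

*Proof.* The algebra $C^*(X;k)$ is the limit of the constant diagram $k$ indexed by $X$. By Theorem 1.1(1),
$$\operatorname{Map}\big(C^*(Z;k),C^*(X;k)\big)\simeq\lim_\alpha\operatorname{Map}\big(X,\operatorname{Map}(C^*(Y_\alpha;k),k)\big)\simeq\lim_\alpha\operatorname{Map}(X,Y_\alpha).\qquad\square$$

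## 2. Manifolds with a Prescribed Triple Product

Fix $d\ge9$. We first recall how Whitehead products produce cup products.

**Lemma 2.1.** *Let $L$ be a simply connected $2$-complex, let $M_1,M_2$ be abelian groups, and let $u_i\in H^2(L;M_i)$. For $\omega\in\pi_3L$, attach a $4$-cell $E$ along $\omega$, and put*
$$\mu(\omega)=\langle u_1\cup u_2,E\rangle\in M_1\otimes M_2.$$
*Then $\mu$ is additive. With a suitable sign convention for Whitehead products,*
$$\mu([f,g])=u_1(f)\otimes u_2(g)+u_1(g)\otimes u_2(f).$$

*Proof.* The classes $u_i$ extend uniquely over $4$-cells, and $E$ is a cycle because there are no $3$-cells. The formula follows by naturality from the case of $S^2\times S^2$.

For additivity, attach cells $E,E',E''$ along $\omega,\omega',\omega+\omega'$. The homology class $E''-E-E'$ is spherical, so $u_1\cup u_2$ vanishes on it. $\square$

For a group $\Gamma$ and a $\Gamma$-module $M$, we write $M_\Gamma$ for the coinvariants. Tensor products carry the diagonal action.

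**Theorem 2.2.** *Let $P$ be a connected $2$-complex with $c<\infty$ cells, let $\Gamma=\pi_1P$, and let $v=\sum v_{g,h}\,(g,h)\in\mathbb Z[\Gamma\times\Gamma]$. There is a closed connected oriented $d$-manifold $N=N(P,v)$ with*
$$\pi_1N=\Gamma,\qquad \dim H^*(N)\le2(c+3),$$
*and with the following property. To each $\Gamma$-module $M$ and each $m\in M$ one can assign classes*
$$\alpha(m),\ \beta(m)\in H^2(N;M),\qquad\gamma(m)\in H^{d-4}(N;M)$$
*such that, for any modules $M_1,M_2,M_3$ and elements $m_i\in M_i$,*
$$\big\langle\alpha(m_1)\cup\beta(m_2)\cup\gamma(m_3),[N]\big\rangle=\sum v_{g,h}\,[\,gm_1\otimes hm_2\otimes m_3\,]\tag{1}$$
*in $(M_1\otimes M_2\otimes M_3)_\Gamma$.*

*Proof.* Let $L=P\vee S^2\vee S^2$. Choose lifts $S_1,S_2$ of the two spheres to the universal cover $\widetilde L$. Attach a $4$-cell to $L$ along
$$\omega=\sum v_{g,h}\,[gS_1,hS_2]\in\pi_3\widetilde L=\pi_3L,$$
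and call the result $K$. It has $c+3$ cells and fundamental group $\Gamma$. Let $E\subset\widetilde K$ be the lift of the $4$-cell that is attached along $\omega$.

Let $\alpha_K(m)$ be the equivariant cellular $2$-cochain that sends $gS_1$ to $gm$ and all other $2$-cells to zero. Define $\beta_K(m)$ in the same way using $S_2$. Since $K$ has no $3$-cells, these are cocycles, and $E\otimes m$ defines a class $\eta(m)\in H_4(K;M)$. Lemma 2.1, applied to $\widetilde L\cup E$, gives
$$\big\langle\alpha_K(m_1)\cup\beta_K(m_2),\eta(m_3)\big\rangle=\sum v_{g,h}\,[\,gm_1\otimes hm_2\otimes m_3\,].\tag{2}$$

The complex $K$ is homotopy equivalent to a finite simplicial complex of dimension $4$, which embeds in $\mathbb R^d$. Let $T$ be a regular neighborhood, and let $N=T\cup_{\partial T}T$ be its double. The codimension is at least three, so $\pi_1\partial T\cong\pi_1T$, and hence $\pi_1N=\Gamma$.

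The inclusion of one copy of $T$ and the fold map give maps $i:K\to N$ and $r:N\to K$ with $ri\simeq\mathrm{id}$. Excision and Lefschetz duality then give
$$H_*(N)\cong H_*(K)\oplus H^{d-*}(K),$$
which proves the bound on Betti numbers.

Put $\alpha(m)=r^*\alpha_K(m)$ and $\beta(m)=r^*\beta_K(m)$. Let $\gamma(m)$ be the Poincaré dual of $i_*\eta(m)$. The left side of (1) is then the left side of (2). $\square$

## 3. The Pro-$p$ Spaces $Z(w)$

Throughout Sections 3–5, $\pi$ is an infinite pro-$p$ group with a finite pro-$p$ presentation
$$\pi=\langle x_1,\dots,x_m\mid r_1,\dots,r_{m'}\rangle .$$
Let $F$ be the discrete free group on the $x_i$. Choose words $r_{i,\nu}\in F$ that converge to $r_i$ in the pro-$p$ completion of $F$ as $\nu\to\infty$. Let $P_\nu$ be the presentation complex of the discrete group
$$\Gamma_\nu=\langle x_1,\dots,x_m\mid r_{1,\nu},\dots,r_{m',\nu}\rangle .$$

A finite $p$-group $Q$ receives only finitely many homomorphisms from $F$. For large $\nu$, each of them takes the same value on $r_{i,\nu}$ as its continuous extension takes on $r_i$. Hence
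$$\operatorname{Hom}(\Gamma_\nu,Q)=\operatorname{Hom}_{\mathrm{cont}}(\pi,Q)\subseteq Q^m\qquad\text{for large }\nu.\tag{3}$$

Our parameter space is the compact metrizable ring
$$W=\mathbb F_p[[\pi\times\pi]]=\lim_Q\mathbb F_p[Q\times Q],$$
where $Q$ runs over the finite continuous quotients of $\pi$. We write $w_Q$ for the image of $w\in W$ in $\mathbb F_p[Q\times Q]$. The image of $\mathbb Z[F\times F]$ is dense in $W$.

**Definition 3.1.** For $w\in W$, choose elements $v_\nu\in\mathbb Z[F\times F]$ whose images converge to $w$. Put $N_\nu=N(P_\nu,v_\nu)$, and choose a base point in each $N_\nu$. Define
$$Z(w)=\lim_{S\in\mathcal U}\Big(\bigvee_{\nu\in S}N_\nu\Big)^{\wedge},$$
a cofiltered limit of pro-$p$ spaces along the inclusions of wedge summands.

Everything below holds for any choice of the $v_\nu$.

**Theorem 3.2.** *Let $Z=Z(w)$.*

1. *For every pointed $p$-finite space $Y$, there is a natural bijection $[Z,Y]_*=\prod_{\mathcal U}[N_\nu,Y]_*$.*
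2. *$Z$ is connected, and $\pi_1Z\cong\pi$.*
3. *For almost all $\nu$, there is an isomorphism $H^*(Z)\cong H^*(N_\nu)$ preserving products and Steenrod operations. Evaluation on the fundamental classes $[N_\nu]$ gives an isomorphism $\int:H^d(Z)\to\mathbb F_p$.*
4. *As an associative algebra, $C^*(Z;\mathbb F_p)$ is equivalent to $A_0=\prod_{\mathcal U}C^*(N_\nu;\mathbb F_p)$.*

*Proof.* We have
$$\operatorname{Map}_*(Z,Y)=\operatorname{colim}_{S\in\mathcal U}\prod_{\nu\in S}\operatorname{Map}_*(N_\nu,Y).$$
Taking $\pi_0$ gives part 1. Taking $Y=K(\mathbb F_p,0)$ shows that $Z$ is connected. Taking $Y=BQ$ and using (3) identifies its fundamental group.

By part 1, $H^*(Z)=\prod_{\mathcal U}H^*(N_\nu)$ degree by degree, compatibly with products and Steenrod operations. The algebras $H^*(N_\nu)$ lie in degrees at most $d$ and have bounded dimension, by Theorem 2.2. They therefore fall into finitely many isomorphism classes, one of which occurs for almost all $\nu$. An ultrapower of a finite structure is that structure, which proves part 3.

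Finally, $C^*(Z;\mathbb F_p)\simeq\operatorname{colim}_SC^*(\bigvee_{\nu\in S}N_\nu;\mathbb F_p)$. The restriction map from this colimit to $A_0$ is a cohomology isomorphism, which proves part 4. $\square$

## 4. Analysis of the Triple Product

Let $Q$ be a finite $p$-group, and let $V=\mathbb F_p[Q]$ be its regular representation. We identify
$$(V\otimes V\otimes V)_Q\cong\mathbb F_p[Q\times Q],\qquad[g\otimes h\otimes l]\mapsto(l^{-1}g,l^{-1}h).$$

**Definition 4.1.** The *rank* of an element of $\mathbb F_p[Q\times Q]$ is the least $\rho$ such that it is a sum of $\rho$ elements of the form $[u_1\otimes u_2\otimes u_3]$ with $u_i\in V$.

Consider the homotopy orbit space
$$B_Q=\big(K(V,2)\times K(V,2)\times K(V,d-4)\big)_{hQ}.$$
It is connected and $p$-finite. A map $X\to B_Q$ determines a principal $Q$-covering of $X$ and three classes, of degrees $2$, $2$ and $d-4$, with coefficients in the associated local system $V$. All such data arise in this way.

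Multiplying the three universal classes and passing to coinvariants gives a class with constant coefficients,
$$\theta_Q\in H^d(B_Q)\otimes\mathbb F_p[Q\times Q].$$

**Lemma 4.2.** *Let $X$ be a space, and let $z=\sum_{s=1}^{\rho}\varepsilon_s\sigma_s$ be a singular $d$-cycle with $\varepsilon_s\in\mathbb F_p$. For every $Q$ and every map $\varphi:X\to B_Q$, the element $\langle\varphi^*\theta_Q,z\rangle$ has rank at most $\rho$.*

*Proof.* Represent the three classes by equivariant cocycles $a,b,c$ on the covering. Choose a lift $\bar\sigma_s$ of each $\sigma_s$. The Alexander–Whitney formula gives
$$\langle\varphi^*\theta_Q,z\rangle=\sum_{s=1}^\rho\big[\,\varepsilon_s\,a(\bar\sigma_s|_{[0,2]})\otimes b(\bar\sigma_s|_{[2,4]})\otimes c(\bar\sigma_s|_{[4,d]})\,\big].\qquad\square$$

**Lemma 4.3.** *For generic $w\in W$, the ranks of the elements $w_Q$ are unbounded.*

*Proof.* Fix $\rho$. The set of $w$ such that some $w_Q$ has rank greater than $\rho$ is open. We show that it is dense.

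A basic open subset of $W$ is given by prescribing $w_{Q_0}$ for one finite quotient $Q_0$. Since $\pi$ is infinite, it has a finite quotient $Q$ lying over $Q_0$ with
$$|Q|^2-|Q_0|^2>3\rho|Q|.$$
The prescribed element has $p^{|Q|^2-|Q_0|^2}$ preimages in $\mathbb F_p[Q\times Q]$. At most $p^{3\rho|Q|}$ elements have rank at most $\rho$. So some preimage has larger rank, and it lifts to $W$. $\square$

**Theorem 4.4.** *Suppose that the ranks of the $w_Q$ are unbounded. Then every map $f:X\to Z(w)$ from a space is zero on $H^d$.*

*Proof.* Suppose not. Then there is a singular cycle $z$ in $X$ such that $\langle f^*u,z\rangle=\int u$ for all $u\in H^d(Z(w))$. Let $\rho$ be the number of simplices in $z$.

Let $Q$ be any finite quotient of $\pi$. For large $\nu$, the group $Q$ is a quotient of $\Gamma_\nu$ by (3), and $v_\nu$ has image $w_Q$. The classes $\alpha(1),\beta(1),\gamma(1)$ of Theorem 2.2, with coefficients in $V$, define maps $\varphi_\nu:N_\nu\to B_Q$, which we may take to be pointed. By (1),
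$$\langle\varphi_\nu^*\theta_Q,[N_\nu]\rangle=w_Q.$$

By Theorem 3.2(1), the $\varphi_\nu$ determine a map $\varphi:Z(w)\to B_Q$ with $\int\varphi^*\theta_Q=w_Q$. The composite $\varphi f:X\to B_Q$ is a map of spaces, and
$$w_Q=\langle(\varphi f)^*\theta_Q,z\rangle .$$
By Lemma 4.2, $w_Q$ has rank at most $\rho$. Since $\rho$ does not depend on $Q$, this is a contradiction. $\square$

## 5. The Associative Obstruction

In this section we assume that there is a continuous surjection $\lambda:\pi\to\mathbb Z_p$.

A map of associative algebras need not come from a map of spaces, and it need not respect tensor products of local systems. It does respect composition of morphisms between local systems. We therefore arrange the triple product as a cyclic composite, using many local systems of rank one.

Let $O=\mathbb F_p[[t]]$. For $a\in\mathbb Z$, define a character of $\pi$ by
$$\chi^a(g)=(1+t)^{a\lambda(g)}\in1+tO.$$
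For each $n$, choose integers $a_i\equiv1\pmod p$, $b_j\equiv0\pmod p$ and $c_l$, for $1\le i,j,l\le n$, such that the $n^3$ numbers
$$\kappa_{ijl}=\frac{b_j-c_l}{a_i-b_j}\in\mathbb Z_p$$
are distinct. This is possible because they are distinct rational functions of the parameters, and the permitted integer tuples are Zariski dense. Define a continuous ring homomorphism
$$\operatorname{ev}_n:W\to O^{n^3},\qquad(g,h)\mapsto\big(\chi^{a_i-b_j}(g)\,\chi^{b_j-c_l}(h)\big)_{i,j,l}.$$

**Lemma 5.1.** *The map $\operatorname{ev}_n$ is open.*

*Proof.* It factors through the surjection $W\to\mathbb F_p[[\mathbb Z_p^2]]$. Let $y_1,y_2$ be the standard generators of $\mathbb Z_p^2$. The $(i,j,l)$ coordinate sends
$$y_1\mapsto(1+t)^{a_i-b_j},\qquad y_2\mapsto(1+t)^{b_j-c_l}.$$
This coordinate is surjective onto $O$, because $a_i-b_j$ is a $p$-adic unit.

The element $y_2-y_1^{\kappa_{ijl}}$ vanishes in the $(i,j,l)$ coordinate and in no other. So the product of all but one of these elements is nonzero in exactly one coordinate, and its multiples fill out a nonzero ideal of that factor $O$. Thus the image of $\operatorname{ev}_n$ is open. A continuous homomorphism of compact groups is open onto its image. $\square$

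Given $\rho\ge1$, put $n=3\rho+1$. Consider the $n^3$ polynomials
$$T_{ijl}=\sum_{s=1}^{\rho}f_{s,ij}\;g_{s,jl}\;h_{s,li}\tag{4}$$
over $\mathbb F_p$, in the indeterminates $f_{s,ij},g_{s,jl},h_{s,li}$. There are only $3\rho n^2<n^3$ indeterminates. So there is a nonzero polynomial $\Phi_\rho$ over $\mathbb F_p$ with $\Phi_\rho(T)=0$. It vanishes on every array of the form (4) over any commutative $\mathbb F_p$-algebra.

**Lemma 5.2.** *For generic $w\in W$, we have $\Phi_\rho(\operatorname{ev}_{3\rho+1}(w))\ne0$ for every $\rho\geq1$.*

*Proof.* Each condition is open. It is dense by Lemma 5.1, because a nonzero polynomial cannot vanish on a nonempty open subset of $O^{n^3}$. $\square$

The next proof uses the twisted complexes $B(\tau,\tau')$ of Appendix A.

**Theorem 5.3.** *Let $w$ satisfy the conclusion of Lemma 5.2. For every space $X$, every map of associative algebras $C^*(Z(w);k)\to C^*(X;k)$ is zero on $H^d$.*

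*Proof.* Suppose that some such map is nonzero on $H^d$. Passing to a component, we may assume that $X$ is connected. We model $X$ and the $N_\nu$ by simplicial sets with one vertex.

Restrict scalars to $\mathbb F_p$, apply Theorem 3.2(4), and take a cofibrant replacement in the model category of dg algebras [Hin97]. This gives strict maps of dg $\mathbb F_p$-algebras
$$A_0\xleftarrow{\ q\ }B\xrightarrow{\ \psi\ }C^*(X;k),$$
where $q$ is a surjective quasi-isomorphism and $\psi$ is nonzero on $H^d$. Let $\omega\in H^d(B)$ be the class with $\int q\omega=1$. Choose a cycle $z=\sum_{s=1}^\rho\varepsilon_s\sigma_s$ in $X$, with $\varepsilon_s\in k$, such that $\langle\psi\omega,z\rangle=1$.

Put $n=3\rho+1$. Fix $e\ge1$, and let $R=O/t^e$. Let $T$ be the reduction of $\operatorname{ev}_n(w)$ modulo $t^e$. We will show that $T$ has the form (4) over $k[t]/t^e$.

Modulo $t^e$, each character $\chi^a$ factors through a finite quotient of $\pi$. It is therefore defined on $\Gamma_\nu$ for large $\nu$. By Lemma A.2 it gives a twisting element of $A_0$. By Lemma A.1 this lifts to a twisting element $\tau^a$ of $B$, and we fix one lift for each $a$. Since $R$ is finite, the two lemmas give isomorphisms
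$$H^*\big(B(\tau^a,\tau^b)\big)\cong\prod\nolimits_{\mathcal U}H^*\big(N_\nu;R(\chi^{a-b})\big)$$
that are compatible with products. Here $R(\chi)$ is $R$ with the action given by $\chi$. In particular, $H^d(B(\tau^{a_i},\tau^{a_i}))$ is freely generated over $R$ by a class $\omega_i$ that reduces to $\omega$ modulo $t$ and has value $1$ on the fundamental classes.

The classes $\alpha(1),\beta(1),\gamma(1)$ of Theorem 2.2 now give cocycles
$$\alpha_{ij}\in B(\tau^{a_i},\tau^{b_j}),\qquad\beta_{jl}\in B(\tau^{b_j},\tau^{c_l}),\qquad\gamma_{li}\in B(\tau^{c_l},\tau^{a_i}),$$
of degrees $2$, $2$ and $d-4$. Each depends only on the two indices shown. By (1) and the convergence of $v_\nu$ to $w$,
$$[\alpha_{ij}\,\beta_{jl}\,\gamma_{li}]=T_{ijl}\,\omega_i.\tag{5}$$

By Lemma A.2, $\psi(\tau^{a_i})=\xi_i-1$ for some character $\xi_i$ of $\pi_1X$. The same lemma shows that
$$\ell_i(x)=\sum_{s=1}^\rho\varepsilon_s\,x(\sigma_s)\,\xi_i(\sigma_s|_{\{0,d\}})^{-1}$$
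defines a linear functional on the degree $d$ cohomology of $C^*(X;k)(\xi_i-1,\xi_i-1)$. The element $u_i=\ell_i(\psi\omega_i)\in k[t]/t^e$ is congruent to $1$ modulo $t$, so it is a unit. Applying $\ell_i\psi$ to (5) gives
$$T_{ijl}=\sum_{s=1}^\rho\Big(u_i^{-1}\varepsilon_s\,\xi_i(\sigma_s|_{\{0,d\}})^{-1}\,\psi\alpha_{ij}(\sigma_s|_{[0,2]})\Big)\cdot\psi\beta_{jl}(\sigma_s|_{[2,4]})\cdot\psi\gamma_{li}(\sigma_s|_{[4,d]}).$$

This has the form (4). Hence $\Phi_\rho(\operatorname{ev}_n(w))\equiv0\pmod{t^e}$. The number $\rho$ does not depend on $e$, so $\Phi_\rho(\operatorname{ev}_n(w))=0$. This contradicts the choice of $w$. $\square$

## 6. Proof of the Main Theorems

It remains to treat finite fundamental groups.

**Lemma 6.1.** *A connected spacelike algebra $A$ of finite type with finite fundamental group $\pi$ is realizable.*

*Proof.* By Theorem 1.1(3), we have $A=\operatorname{colim}C^*(Y_\alpha;k)$ with $Y_\alpha$ pointed, connected and $p$-finite, and $\lim\pi_1Y_\alpha=\pi$. Since $\pi$ is finite, we may assume that the $Y_\alpha$ have compatible maps to $B\pi$ that induce this identification.

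Let $\widetilde Y_\alpha$ be the corresponding connected $\pi$-coverings, and put
$$\widetilde A=\operatorname{colim}C^*(\widetilde Y_\alpha;k).$$
This is a spacelike algebra with an action of $\pi$. It is simply connected because $\lim\pi_1\widetilde Y_\alpha=1$.

The module $\mathbb F_p[\pi]$ has a filtration of length $|\pi|$ with trivial one-dimensional quotients. Applying this to $H^*(\widetilde Y_\alpha)=H^*(Y_\alpha;\mathbb F_p[\pi])$ and passing to the colimit gives
$$\dim H^n(\widetilde A)\le|\pi|\dim H^n(A).$$
So $\widetilde A$ has finite type.

Put $\widetilde X=\operatorname{Map}(\widetilde A,k)$. By parts 1 and 2 of Theorem 1.1 and the triangle identity, the natural map $\widetilde A\to C^*(\widetilde X;k)$ is an equivalence. It is $\pi$-equivariant by naturality.

Homotopy fixed points of a finite group commute with filtered colimits of complexes whose cohomology lies in nonnegative degrees. Therefore
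$$A\simeq\operatorname{colim}C^*(\widetilde Y_\alpha;k)^{h\pi}\simeq\widetilde A^{h\pi}\simeq C^*(\widetilde X;k)^{h\pi}\simeq C^*(\widetilde X_{h\pi};k).\qquad\square$$

**Theorem 6.2** (Theorem B). *Let $\pi$ be an infinite finitely presented pro-$p$ group, and let $d\ge9$. For generic $w\in W$, the algebra $A=C^*(Z(w);k)$ is connected and spacelike, has fundamental group $\pi$, and has properties (1)–(3) of Theorem B.*

*Proof.* The algebra is spacelike by Section 1.2. Connectivity, the fundamental group and property (1) are given by Theorem 3.2.

By Lemma 1.2, an $E_\infty$-map $A\to C^*(X;k)$ is induced by a map $X\to Z(w)$. For generic $w$, this map is zero on $H^d$ by Lemma 4.3 and Theorem 4.4. This proves (2). Property (3) follows from Lemma 5.2 and Theorem 5.3. $\square$

**Theorem 6.3** (Theorem A). *Let $\pi$ be a finitely presented pro-$p$ group. Every connected spacelike $E_\infty$-algebra of finite type with fundamental group $\pi$ is realizable if and only if $\pi$ is finite.*

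*Proof.* If $\pi$ is finite, apply Lemma 6.1. If $\pi$ is infinite, take $A$ from Theorem 6.2. It has finite type and $H^d(A)\ne0$. An equivalence $A\to C^*(X;k)$ would be nonzero on $H^d$, which is impossible. $\square$

**Remark 6.4.** For $\pi=\mathbb Z_p$ we may take $P_\nu=S^1$. The complex $K$ in Theorem 2.2 then has five cells and total Betti number five, so $\dim H^*(A)=10$.

In fact, no finite collection of higher cohomology operations distinguishes $Z(w)$ from a manifold. Such operations, including Massey products and higher Bocksteins, are represented by finite diagrams of $p$-finite spaces.

**Theorem 6.5.** *Fix finitely many pointed connected $p$-finite spaces $Y_i$ and finitely many pointed maps between them. For almost all $\nu$, the diagram of sets $[Z(w),Y_i]_*$ is isomorphic to the diagram $[N_\nu,Y_i]_*$.*

*Proof.* Each $Y_i$ is built from a point by finitely many principal fibrations with fibers $K(\mathbb F_p,n)$, $n\ge1$. At each stage, a pointed homotopy class of maps from $N_\nu$ has at most $|H^n(N_\nu)|$ lifts. So the sets $[N_\nu,Y_i]_*$ have bounded size, and the diagrams fall into finitely many isomorphism classes. The claim follows from Theorem 3.2(1). $\square$

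Consequently, no list of universal relations among such operations can repair the Characterization Theorem for an infinite fundamental group. Any relation that holds for all spaces also holds for the nonrealizable algebras of Theorem B.

## References

[BB24] T. Bachmann and R. Burklund, *$E_\infty$-coalgebras and $p$-adic homotopy theory*, arXiv:2402.15850.

[Bou92] A. K. Bousfield, *On the $p$-adic completions of nonnilpotent spaces*, Trans. Amer. Math. Soc. 331 (1992), 335–359.

[BSS20] T. Barthel, T. Schlank and N. Stapleton, *Chromatic homotopy theory is asymptotically algebraic*, Invent. Math. 220 (2020).

[GM88] W. Goldman and J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988).

[Hin97] V. Hinich, *Homological algebra of homotopy algebras*, Comm. Algebra 25 (1997).

[HW26] R. Hu and G. Wang, *$\mathbb Q_p$-homotopy types and applications to topology and algebraic geometry*, arXiv:2608.25389.

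[IM18] S. O. Ivanov and R. Mikhailov, *On discrete homology of a free pro-$p$-group*, Compos. Math. 154 (2018).

[Kri93] I. Kriz, *$p$-adic homotopy theory*, Topology Appl. 52 (1993).

[Lur11] J. Lurie, *Derived Algebraic Geometry XIII: Rational and $p$-adic Homotopy Theory*, 2011.

[Man01] M. A. Mandell, *$E_\infty$ algebras and $p$-adic homotopy theory*, Topology 40 (2001), 43–94.

## Appendix A. Twisting Elements

The material here is standard deformation theory; compare [GM88]. We include the proofs to fix conventions.

Let $R=\mathbb F_p[t]/t^e$, and let $B$ be a dg algebra over $\mathbb F_p$ with differential $\delta$. A *twisting element* is an element $\tau\in B^1\otimes tR$ with $\delta\tau+\tau^2=0$. For twisting elements $\tau,\tau'$, let $B(\tau,\tau')$ be $B\otimes R$ with the differential
$$Dx=\delta x+\tau x-(-1)^{|x|}x\tau'.$$
Multiplication gives chain maps $B(\tau,\tau')\otimes_RB(\tau',\tau'')\to B(\tau,\tau'')$. These constructions are natural in $B$.

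**Lemma A.1.** *Let $q:B\to B'$ be a surjective quasi-isomorphism of dg algebras. Every twisting element of $B'$ lifts to one of $B$. For twisting elements $\tau,\tau'$ of $B$, the map $B(\tau,\tau')\to B'(q\tau,q\tau')$ is a quasi-isomorphism.*

*Proof.* Choose any lift $\tau\in B^1\otimes tR$ of the given twisting element. Then $\kappa=\delta\tau+\tau^2$ lies in $(\ker q)\otimes tR$.

Suppose that $t^n$ divides $\kappa$, where $1\le n<e$. Since $\delta\kappa=\kappa\tau-\tau\kappa$, the coefficient of $t^n$ in $\kappa$ is a cocycle. The complex $\ker q$ is acyclic, so this coefficient is $\delta y$ for some $y\in\ker q$. Replacing $\tau$ by $\tau-t^ny$ makes $\kappa$ divisible by $t^{n+1}$. After finitely many steps, $\kappa=0$.

For the second claim, filter both complexes by powers of $t$. The filtration is finite, and the map on each graded piece is $q$. $\square$

**Lemma A.2.** *Let $X$ be a simplicial set with one vertex, and let $B=C^*(X;k')$ for a field $k'$ of characteristic $p$. Put $R'=k'[t]/t^e$. The twisting elements of $B$ are the cochains $\chi-1$, where $\chi:\pi_1X\to1+tR'$ is a character. For an $n$-cochain $x$, put*
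$$x^\flat(\sigma)=x(\sigma)\,\chi'(\sigma|_{\{0,n\}})^{-1}.$$
*Then $x\mapsto x^\flat$ is an isomorphism*
$$B(\chi-1,\chi'-1)\cong C^*\big(X;R'(\chi/\chi')\big),$$
*and these isomorphisms carry multiplication to the cup product with local coefficients.*

*Proof.* Put $\chi=1+\tau$. On a $2$-simplex $\sigma$, the equation $\delta\tau+\tau^2=0$ reads
$$\chi(d_2\sigma)\,\chi(d_0\sigma)=\chi(d_1\sigma).$$
These are the defining relations of $\pi_1X$, which proves the first claim.

For an $n$-cochain $x$ and an $(n+1)$-simplex $\sigma$, expanding the definition of $D$ gives
$$(Dx)^\flat(\sigma)=(\chi/\chi')(\sigma|_{\{0,1\}})\,x^\flat(d_0\sigma)+\sum_{i=1}^{n+1}(-1)^ix^\flat(d_i\sigma).$$
This is the differential with local coefficients.

Finally, let $y\in B(\chi'-1,\chi''-1)$ have degree $n'$. On an $(n+n')$-simplex $\sigma$,
$$(xy)^\flat(\sigma)=x^\flat(\sigma|_{[0,n]})\;(\chi'/\chi'')(\sigma|_{\{0,n\}})\;y^\flat(\sigma|_{[n,n+n']}).$$
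This is the cup product with local coefficients. $\square$
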